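\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rO}{\mathsf{O}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\rT}{\mathsf{T}}
\newcommand{\rU}{\mathsf{U}}
\newcommand{\rV}{\mathsf{V}}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\begin{document}

\title{Cubic vertex-transitive graphs of girths eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite connected cubic vertex-transitive graphs of girths $8$ and $9$.
Apart from graphs on at most $570$ vertices,
they are precisely the normal quotients, with no new short cycles,
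of fifteen explicit infinite graphs: twelve of girth $8$ and three of girth $9$.
It follows that the signatures which Poto\v{c}nik and Vidali observed
among the graphs on at most $1280$ vertices,
fourteen for girth $8$ and six for girth $9$, are the only ones that occur.
\end{abstract}

\maketitle

\section{Introduction}

The short cycles of a highly symmetric cubic graph often determine much of its structure.
For arc-transitive graphs this has been worked out up to girth $9$
by Conder and Nedela~\cite{cn07}; see also~\cite{km09,m91}.
For vertex-transitive graphs, girths up to $5$ were settled in~\cite{ejs19,pv19},
girth $6$ by Poto\v{c}nik and Vidali~\cite{pv22},
and girth $7$ by Lek\v{s}e and Toledo~\cite{lt25}.
An extension of the girth $6$ theorem to girth-regular graphs has been announced in~\cite{gjlp}.
For girths $8$ and $9$, Poto\v{c}nik and Vidali tabulated data from the census~\cite{psv13}
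and left the classification open.
In this paper we settle both of these cases,
which takes the vertex-transitive classification as far as that of~\cite{cn07}.

We need two notions to state the result.
A {\em girth cycle} is a shortest cycle.
The {\em signature} of a cubic vertex-transitive graph~\cite{pv19}
lists, in non-decreasing order,
the numbers of girth cycles through the three edges at a vertex.
Next, let $X$ be a cubic graph of girth $g$,
and let $K\le\Aut(X)$ be normalised by a vertex-transitive group of automorphisms.
If each non-identity element of $K$ moves each vertex to distance greater than $g$,
we call $X/K$ a {\em tight quotient} of $X$.
It is cubic and vertex-transitive, and has the girth and signature of $X$.

In Tables~\ref{tab:inf} and~\ref{tab:fin}, the letters $a,b,c$ stand for involutions,
and a presentation stands for its Cayley graph
with respect to $\{a,b,c\}$ or $\{a,x,x^{-1}\}$.
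The graphs $\Theta$ and $\Omega$ are defined in Section~\ref{ssec:special}.

\begin{theorem}\label{thm:main}
Let $\G$ be a finite connected cubic vertex-transitive graph of girth $g\in\{8,9\}$.
Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $\G$ is a tight quotient of exactly one of the graphs $X_i$ in Table~\ref{tab:inf};
\item $\G$ is covered by one of the finite graphs in Table~\ref{tab:fin},
namely by one of $E_1,\dots,E_{11}$ if $g=8$, and by one of $E_{12},E_{13},E_{14}$ if $g=9$;
\item $\G$ is arc-transitive and has at most $570$ vertices.
\end{enumerate}
Conversely, each $X_i$ has the girth and signature shown in Table~\ref{tab:inf},
and has infinitely many finite tight quotients.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|l|}
\hline
graph & girth & signature & definition\\
\hline
$X_1$ & 8 & $(0,1,1)$ & $\la a,x \mid x^8\ra$\\
$X_2$ & 8 & $(1,1,2)$ & $\la a,x \mid (ax)^4\ra$\\
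$X_3$ & 8 & $(2,2,2)$ & $\la a,x \mid x^8,\ (ax)^4\ra$\\
$X_4$ & 8 & $(1,2,3)$ & $\la a,b,c \mid (bc)^4,\ (acbc)^2\ra$\\
$X_5$ & 8 & $(2,3,3)$ & $\la a,b,c \mid (ab)^4,\ (bc)^4,\ (acbc)^2\ra$\\
$X_6$ & 8 & $(2,3,3)$ & $\la a,b,c \mid (ab)^3=(ac)^2\ra$\\
$X_7$ & 8 & $(2,3,3)$ & $\la a,x \mid ax^3=x^3a\ra$\\
$X_8$ & 8 & $(3,3,4)$ & $\la a,b,c \mid (ab)^3=(ac)^2,\ (ac)^4\ra$\\
$X_9$ & 8 & $(4,4,4)$ & $\la a,x \mid ax^3=x^3a,\ (axax^{-1})^2\ra$\\
$X_{10}$ & 8 & $(2,2,4)$ & $\Theta$\\
$X_{11}$ & 8 & $(5,5,6)$ & $\Theta/\la(3,3)\ra$\\
$X_{12}$ & 8 & $(4,6,6)$ & $\Omega$\\
\hline
$X_{13}$ & 9 & $(0,1,1)$ & $\la a,x \mid x^9\ra$\\
$X_{14}$ & 9 & $(2,2,2)$ & $\la a,x \mid (ax^2)^3\ra$\\
$X_{15}$ & 9 & $(2,3,3)$ & $\la a,x \mid x^9,\ (ax^2)^3\ra$\\
\hline
\end{tabular}
\medskip
\caption{The fifteen infinite graphs.}\label{tab:inf}
\end{table}

\begin{table}[ht]
\begin{tabular}{|c|l|c|}
\hline
graph & definition & order at most\\
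\hline
$E_1$ & $\Theta/\la(8,0),(0,8)\ra$ & 128\\
$E_2$ & $\Theta/\la(1,5),(5,1)\ra$ & 48\\
$E_3$ & $\Theta/\la(1,5),(-5,1)\ra$ & 52\\
$E_4$ & $\Theta/\la(2,4),(-4,2)\ra$ & 40\\
$E_5$ & $\la a,b,c\mid (ab)^3=(ac)^2,\ (bc)^4\ra$ & 192\\
$E_6$ & $\la a,b,c\mid (ab)^3=(ac)^2,\ (baca)^2\ra$ & 60\\
$E_7$ & $\la a,b,c\mid (ab)^3=(ac)^2=(bc)^3\ra$ & 48\\
$E_8$ & $\la a,b,c\mid cabac=bab,\ abcba=cbc\ra$ & 48\\
$E_9$ & $\la a,x\mid ax^3=x^3a,\ (ax)^4\ra$ & 192\\
$E_{10}$ & $\la a,x\mid (ax)^3=x^4\ra$ & 48\\
$E_{11}$ & $\la a,x\mid (ax^2)^3=x^3\ra$ & 48\\
\hline
$E_{12}$ & $\la a,x\mid (ax)^3=x^5\ra$ & 480\\
$E_{13}$ & $\la a,x\mid axax^2ax^3\ra$ & 60\\
$E_{14}$ & $\la a,b,c\mid acababcbc\ra$ & 480\\
\hline
\end{tabular}
\medskip
\caption{The finite graphs. They are not claimed to be pairwise non-isomorphic.}\label{tab:fin}
\end{table}

By~\cite[Theorems~3.6, 3.11 and~3.14]{pv19},
the finite tight quotients of $X_1$ and $X_{13}$ are truncations of arc-transitive dihedral schemes,
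those of $X_2$ are truncated maps, and those of $X_3$ and $X_{14}$ are skeletons of maps.
These five families are the analogues of the generic ones for girths $6$ and $7$.
As in those cases, the theorem identifies the families
and does not enumerate the normal subgroups that index their members.

All graphs in parts (b) and (c) lie within the range of the census~\cite{psv13}.
This gives the following consequence.

\begin{corollary}\label{cor:sig}
Among finite connected cubic vertex-transitive graphs, the following hold.
\begin{enumerate}[(i)]
\item Exactly fourteen signatures occur for girth $8$.
The ten in Table~\ref{tab:inf} occur infinitely often.
The others are $(3,4,5)$, $(6,6,6)$, $(8,8,8)$ and $(16,16,16)$,
attained by exactly $1$, $1$, $3$ and $1$ graphs.
\item With exactly nine exceptions,
the graphs of girth $9$ are the finite tight quotients of $X_{13}$, $X_{14}$ and $X_{15}$.
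Two exceptions have signature $(4,4,4)$, five have $(6,6,6)$, and two have $(8,8,8)$.
\end{enumerate}
\end{corollary}

The proofs in~\cite{pv22,lt25} go through the possible signatures.
We go through the possible vertex-stabilisers and read girth cycles as relators,
as is done in~\cite{cn07,m91} for arc-transitive graphs
and in~\cite{cfp81} for graphs with trivial stabilisers.
Contracting an invariant perfect matching is a device from~\cite{psv13},
and Lemma~\ref{lem:squares} is close to the analysis
of tetravalent graphs of girth $4$ in~\cite{pw07}.
Computer results enter only through Theorem~\ref{thm:cn}, for arc-transitive graphs,
and through the census, for Corollary~\ref{cor:sig}.

Section~\ref{sec:def} contains definitions and auxiliary results,
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main},
and Section~\ref{sec:larger} comments on larger girths.

\section{Definitions and notation}\label{sec:def}

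Graphs are simple and connected, and $g\in\{8,9\}$ denotes the girth of $\G$.

\subsection{Covers}\label{ssec:covers}

A covering $X\to\G$ is {\em tight} if every lift of a girth cycle is closed.
Attach a disc to $\G$ along each girth cycle.
The $1$-skeleton of the universal cover of this complex is the {\em girth cover} $\tilde\G$.
It is the unique tight cover of $\G$
whose fundamental group is normally generated by girth cycles.
In particular, $\G$ and its tight covers have the same girth cover.

Every automorphism of $\G$ lifts to $\tilde\G$,
and every non-backtracking closed walk of length at most $g$ is a girth cycle.
Hence a vertex-transitive graph $\G$ is a tight quotient of $\tilde\G$.
We say that $\G$ is {\em listed} if $\tilde\G$ appears in Table~\ref{tab:inf}
or $\G$ satisfies Theorem~\ref{thm:main}(b).
A graph with a listed tight cover is itself listed.

Suppose that a perfect matching of $\G$ is given.
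We call its edges {\em red} and the other edges {\em blue}.
A {\em corner} is a path with colours blue, red, blue.
The {\em shape} of a cycle with $m\ge1$ red edges
is the cyclic sequence $(l_1,\dots,l_m)$ of the lengths of its blue segments.
A cycle of shape $(1,1,1,1)$ is {\em alternating}.

\subsection{Words}\label{ssec:words}

A {\em triple} for $\G$ is a set $\Sigma\subseteq\Aut(\G)$,
of the form $\{a,b,c\}$ or $\{a,x,x^{-1}\}$ with $a,b,c$ involutions,
whose elements map some vertex $v$ to its three neighbours.
Put $H=\la\Sigma\ra$ and join $h$ to $h\sigma$ for $\sigma\in\Sigma$.
Then $h\mapsto hv$ is a covering $\Cay(H,\Sigma)\to\G$,
and it is an isomorphism if $H$ is regular.

A {\em relator} is a non-empty cyclically reduced word in $\Sigma$ that is trivial in $H$.
It traces a non-backtracking closed walk, so its length is at least $g$.
If $H$ is regular and $R$ is the set of relators of length $g$,
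then $\tilde\G$ is the Cayley graph of $\la\Sigma\mid R\ra$.
In that case, the number of girth cycles through an edge labelled $\sigma$
is the number of words in $R$ that begin with $\sigma$.

When $\Sigma=\{a,b,c\}$, identify $a,b,c$ with $0,1,2\in\Z_3$.
The differences between consecutive letters of a cyclic word form its {\em sign sequence},
whose sum is divisible by $3$.
Call a block of four consecutive signs {\em symmetric}
if it is $\p\p\m\m$, $\m\m\p\p$, $\p\m\p\m$ or $\m\p\m\p$.
These blocks correspond to palindromes of length $5$.
In a cyclic sign sequence with no symmetric block,
runs of length $1$ alternate with longer runs.
Up to negation, such a sequence is therefore constant or of the form
\begin{equation}\label{eq:runs}
\p^{k_1}\m\,\p^{k_2}\m\cdots\p^{k_r}\m\qquad(k_1,\dots,k_r\ge2).
\end{equation}

\subsection{Two special graphs}\label{ssec:special}

The graph $\Theta$ has vertex-set $\Z^2\times\{0,1\}$.
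Red edges join $(i,j,0)$ to $(i,j,1)$.
Blue edges join $(i,j,0)$ to $(i+1,j,0)$, and $(i,j,1)$ to $(i,j+1,1)$.
Thus $\Theta$ is the square grid with each vertex split in two,
and every symmetry of the grid acts on it.
Every cycle has at least four red edges,
so the girth cycles are the alternating cycles around the unit squares.
They normally generate the fundamental group, and the signature is $(2,2,4)$.

The least distance by which the translation $(i,j)$ moves a vertex of $\Theta$ is
\[
\|(i,j)\|=\begin{cases}|i|+|j|&\text{if }ij=0,\\ |i|+|j|+2&\text{otherwise.}\end{cases}
\]
So $\Theta/\la(3,3)\ra$ has girth $8$ and is its own girth cover.
It has one further $8$-cycle, of shape $(3,3)$, for each grid point,
which gives the signature $(5,5,6)$.
Both graphs are vertex-transitive under translations and the reflection $(i,j)\mapsto(j,i)$.
For large $n$, the lattices $n\Z^2$ and $\la(3,3),(n,-n)\ra$ give finite tight quotients.

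The graph $\Omega$ has vertex-set $\Z\times\Z_5$.
Red edges join $(2i-1,j)$ to $(2i,j)$,
and blue edges join $(2i,j)$ to $(2i+1,j\pm2^i)$.
The automorphisms sending $(n,j)$ to $(n,j+1)$, to $(n+2,2j)$ and to $(1-n,j)$
generate a vertex-transitive group.
The blue edges form a chain of $10$-cycles with the following property.
\begin{enumerate}
\item[($*$)] If $uu'$ is red, then the five vertices at even distance from $u$ along its blue cycle
are matched to the five at even distance from $u'$ along its blue cycle.
Two steps along either cycle correspond to four steps along the other.
\end{enumerate}
A cycle that is not blue has an even number of red edges,
and a segment of even length at each of its two extremes in the chain.
With four or more red edges its length is thus at least $10$.
Hence $\Omega$ has girth $8$, and its $8$-cycles have shape $(2,4)$.
There are ten for each pair of consecutive blue cycles, so the signature is $(4,6,6)$.

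In such a pair, contract the five red edges and suppress the vertices of valence $2$.
The result is $K_5$, and the ten $8$-cycles become its ten triangles.
It follows that $\tilde\Omega=\Omega$.
The shifts $(n,j)\mapsto(n+4k,j)$ with $k\ge3$ give tight quotients of order $20k$.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:path}
A path of length at least $5$ lies on at most one girth cycle.
So if an automorphism maps such a path on a girth cycle $C$ to a path on $C$,
then it preserves $C$.
\end{lemma}

\begin{proof}
Two distinct girth cycles through the path
would yield a cycle of length at most $2(g-5)<g$.
\end{proof}

\begin{lemma}\label{lem:generic}
If the signature of $\G$ is $(0,1,1)$, $(1,1,2)$ or $(2,2,2)$,
then $\tilde\G$ depends only on $g$ and the signature.
\end{lemma}

\begin{proof}
At each vertex, respectively one, two or three of the three $2$-paths
lie on a girth cycle, and none lies on two.
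The simply connected complex is then, respectively,
a tree of $g$-gons joined by edges,
a tree of $g$-gons glued along alternate sides,
or the regular tiling $\{g,3\}$.
\end{proof}

The next lemma is a classical fact on central extensions of polyhedral groups
(compare~\cite[Chapter~6]{cm80}).

\begin{lemma}\label{lem:central}
Let $H$ be generated by $u,v,w$ and a central element $z$, where
$uvw=1$, $u^p=z^\alpha$, $v^q=z^\beta$, $w^r=z^\gamma$,
$p,q,r\ge2$ and $\frac1p+\frac1q+\frac1r>1$. Put
\[
N=2\Big/\Big(\frac1p+\frac1q+\frac1r-1\Big),\qquad
k=N\Big(\frac\alpha p+\frac\beta q+\frac\gamma r\Big).
\]
If $k\ne0$, then $|H|\le N|k|$.
\end{lemma}

\begin{proof}
The index of $\la z\ra$ divides the order $N$ of the triangle group $(p,q,r)$.
By the transfer, $h\mapsto h^N$ is a homomorphism from $H$ to $\la z\ra$.
Applying it to $uvw=1$ gives $z^k=1$.
\end{proof}

\begin{lemma}\label{lem:orders}
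The bounds in Table~\ref{tab:fin} hold.
\end{lemma}

\begin{proof}
The orders of $E_1,\dots,E_4$ are twice the indices of the lattices.

In $E_5,\dots,E_8$, the element $z=(ab)^3$ is inverted by $a$, $b$ and $c$.
So it is central in $\la ab,bc\ra$, a subgroup of index at most $2$.
In $E_5$, $E_6$ and $E_7$ we have $(ca)^2=z^{-1}$ and, respectively,
$(bc)^4=1$, $(bc)^2=z^2$ (substitute $aca=zc$) and $(bc)^3=z$.
Lemma~\ref{lem:central} for $(ab,bc,ca)$ gives $(N,k)=(24,-4)$, $(6,5)$ and $(12,2)$.

In $E_8$ we have $(cbab)^2=z$ and $(abcb)^2=(cb)^3$.
Conjugating the latter by $b$ gives $(bc)^3=(babc)^2=z^{-1}$.
So $(ba,bc,cbab)$ gives $(N,k)=(12,-2)$.

In $E_9$, $E_{10}$ and $E_{12}$, take $z=x^3$, $x^4$ and $x^5$, which are central.
Then $(a,x,(ax)^{-1})$ gives $(N,k)=(24,8)$, $(24,-2)$ and $(60,-8)$.
In $E_{11}$, take $z=x^3$; then $(a,x^2,(ax^2)^{-1})$ gives $(12,4)$.

In $E_{13}$, put $y=ax$ and $u=xy$.
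The relator becomes $y^{-1}uy=u^{-2}$, and $a=y^2u^{-1}$.
Now $a^2=1$ gives $y^4=u^5$.
Thus $u^5$ commutes with $y$, so $u^{15}=1$ and the order is at most $60$.

In $E_{14}$, put $t=ab$.
The relator can be written as each of $ct^2c=acb$, $t^2c=cacb$ and $cbc=t^{-2}ca$. Hence
\[
(ct^2)^3=acb\cdot cacb\cdot t^2=a\cdot t^{-2}ca\cdot acb\,t^2=at^{-2}bt^2=t^5.
\]
So $z=t^5$ is central in $\la c,t\ra$, and $(c,t^2,(ct^2)^{-1})$ gives $(N,k)=(60,4)$.
Since $aca=ct^2ct^{-1}$, the involution $a$ normalises $\la c,t\ra$,
and the order is at most $480$.
\end{proof}

Following Djokovi\'c and Miller~\cite{dm80},
an arc-transitive cubic graph has {\em type $1$} if its automorphism group is regular on arcs.
It has {\em type $2'$} if that group is regular on $2$-arcs
and contains an involution reversing an edge.
We use the following two published results.

\begin{theorem}[Conder and Nedela~\cite{cn07}]\label{thm:cn}
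A finite arc-transitive cubic graph of girth at most $9$
has type $1$ or $2'$, or has at most $570$ vertices.
\end{theorem}

\begin{theorem}[see~\cite{c39,cm80}]\label{thm:cox}
The group $(2,3,8;4)=\la h,a\mid h^3,a^2,(ha)^8,[h,a]^4\ra$ has order $336$.
The group
\[
G^{3,9,9}=\la h,a,p\mid h^3,a^2,p^2,(ap)^2,(hp)^2,(ha)^9,(hap)^9\ra
\]
has order $3420$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat two configurations of $8$-cycles that arise repeatedly.
We then consider Cayley graphs,
graphs with non-trivial vertex-stabilisers, and arc-transitive graphs.
The converse is proved last.

\subsection{Squares and ladders}

In this subsection $\G$ is a finite cubic graph of girth $8$,
with a perfect matching invariant under a vertex-transitive group $G$.

\begin{lemma}\label{lem:squares}
If every corner lies on an alternating cycle,
then $\G\cong\Theta/\Lambda$ for a lattice $\Lambda\le\Z^2$
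invariant under a diagonal reflection or a quarter-turn.
Moreover, $\G$ is listed.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:path}, each corner lies on exactly one alternating cycle.
Contract the red edges and fill in the alternating cycles.
This gives a closed surface tiled by squares, four at each vertex,
on which the blue cycles run straight ahead.
Therefore $\G\cong\Theta/K$,
where $K$ is a group of symmetries of the grid acting freely on the plane.
The lift $\tilde G$ of $G$ normalises $K$ and is vertex-transitive on $\Theta$.
It thus contains an element $\varphi$ that fixes the origin
and interchanges the two directions of the grid.

Suppose that $K$ contains a glide reflection.
All glide reflections in $K$ have parallel axes, since $K$ contains no rotation.
As $\varphi$ normalises $K$, these axes are diagonal,
say the lines $i-j=t$ for $t$ in a set $A\subseteq\frac12\Z$.
Since $\tilde G$ is transitive on $\Z^2$,
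all integers have the same distance from $A$, namely $0$ or $\frac12$.
So two elements of $A$ differ by some $d$ with $0<d\le2$.
Now $K$ is the fundamental group of a flat Klein bottle,
so it contains glide reflections along these two axes with the same glide vector.
Their quotient is the translation $\pm(d,-d)$.
This gives a cycle of length at most $6$, a contradiction.

Hence $K$ is a $\varphi$-invariant lattice $\Lambda$,
and $\|\lambda\|\ge8$ for all non-zero $\lambda\in\Lambda$.
The girth cover is $\Theta/\Lambda_0$,
where $\Lambda_0$ is generated by the $\lambda\in\Lambda$ with $\|\lambda\|=8$.
Up to symmetries of the grid, such a vector is $(8,0)$, $(1,5)$, $(2,4)$ or $(3,3)$.
In the first three cases, the vector and its image under $\varphi$ generate
the lattice of one of $E_1,\dots,E_4$, or the lattice $\la(2,4),(4,2)\ra$.
The last is impossible, as it contains $(2,-2)$.
Finally, $\Lambda$ cannot contain both $(3,3)$ and $(3,-3)$, whose sum is $(6,0)$.
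So in all remaining cases $\tilde\G$ is $X_{10}$ or $X_{11}$.
\end{proof}

Say that the matching {\em has ladders} if every path with colours
red, blue, blue, blue, red lies on an $8$-cycle of shape $(3,3)$.
In this case we define two permutations of the blue arcs.
Let $d\xi$ be the arc following $d$ on its blue cycle.
The blue path of length $3$ starting with $d$ lies on a unique cycle of shape $(3,3)$.
Let $d\alpha$ be the first arc of the other blue segment of that cycle,
starting at the red neighbour of the tail of $d$.

Then $\alpha^2=1$, and $\alpha$ maps the two blue arcs at a vertex
to the two at its red neighbour.
Looking at the far end of the same cycle gives $\alpha\xi^3=\xi^3\alpha$.
Call a corner {\em parallel} if it is traced by $\xi\alpha\xi$, and {\em crossed} otherwise.

\begin{lemma}\label{lem:ladders}
Suppose that the matching has ladders. Then no $8$-cycle is blue, and the following hold.
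\begin{enumerate}[(i)]
\item If each parallel corner lies on an alternating cycle all of whose corners are parallel,
then $E_9$ covers $\G$.
\item If all $8$-cycles have shape $(3,3)$, then $\tilde\G=X_7$.
\item If each crossed corner lies on an alternating cycle all of whose corners are crossed,
and all other $8$-cycles have shape $(3,3)$, then $\tilde\G=X_9$.
\end{enumerate}
\end{lemma}

\begin{proof}
If one blue cycle has length $8$, then all do.
Then $\xi=\xi^9$ commutes with $\alpha$, which gives a $4$-cycle.

In (i) we have $(\alpha\xi)^4=1$, and in (iii) we have $(\alpha\xi\alpha\xi^{-1})^2=1$.
So in each of the three cases, the group defining the stated graph
acts on the blue arcs through $a\mapsto\alpha$, $x\mapsto\xi$.
Fix a blue arc $d$. Sending $h$ to the tail of $dh$ is a covering of $\G$.
In (ii) and (iii), every $8$-cycle is traced by a defining relator, so the covering is tight.
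\end{proof}

\subsection{Three involutions}\label{ssec:three}

Let $\{a,b,c\}$ be a triple for $\G$, generating a group $H$.
For $\{p,q,r\}=\{a,b,c\}$, consider the following relations of length $8$:
\begin{gather*}
\rO(p,q)\colon\ (pq)^4=1,\qquad
\rS(r)\colon\ (prqr)^2=1,\qquad
\rT(r)\colon\ (pr)^2=(rq)^2,\\
\rU(r)\colon\ r\cdot pqp\cdot r=qpq,\qquad
\rV(p,q,r)\colon\ (pq)^3=(pr)^2.
\end{gather*}

\begin{lemma}\label{lem:abc}
If $g=8$, every relator of length $8$ expresses one of these relations.
If $g=9$, every relator of length $9$ is $(abc)^3$ or $acababcbc$,
up to rotation and inversion.
\end{lemma}

\begin{proof}
Let $g=8$. The sign sequence has seven equal signs, or four of each.
Up to rotation, reversal and negation there are eight such sequences. The five sequences
\[
(\p\m)^4,\quad(\p\p\m\m)^2,\quad\p\p\m\p\m\m\p\m,\quad\p^4\m^4,\quad\p\p\p\m\p\m\m\m
\]
give $\rO$, $\rS$, $\rT$, $\rU$ and $\rV$.
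The others are $\p^7\m$, $\p\p\p\m\m\p\m\m$ and $\p\p\m\m\p\m\p\m$.
Up to renaming, they give $(abc)^3=c$, $a(bc)a=(bc)^2$ and $c=bababab$.
These imply, respectively, that $c$ commutes with $ab$, that $(bc)^3=1$, and that $(abc)^2=1$.
Each conclusion is a relator of length $6$.

Let $g=9$. A palindromic subword of length $5$ is an involution.
The remaining four letters would then square to $1$, giving a relator of length at most $8$.
So the sign sequence is constant or as in~\eqref{eq:runs}.
In the second case $9-2r$ is divisible by $3$, so the sequence is $(\p\p\m)^3$.
\end{proof}

\begin{lemma}\label{lem:V}
If $g=8$ and $\rV(a,b,c)$ holds, then any other of the above relations that holds is one of
$\rO(a,c)$, $\rO(b,c)$, $\rS(a)$, $\rT(c)$, $\rV(b,a,c)$ and $\rV(c,b,a)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of elements of $\la ab,bc\ra$ inverted by each of $a,b,c$.
It is central in $\la ab,bc\ra$, and is a normal subgroup of $H$.
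Let $o(pq)$ be the order of $pq$ modulo $I$.
Since $(pqr)^2\ne1$, we have $o(pq)\ne1$. Therefore:
\begin{itemize}
\item $\rO(p,q)$ implies $o(pq)\in\{2,4\}$;
\item $\rT(r)$ implies $o(pr)=o(qr)=2$;
\item $\rU(r)$ implies $o(pq)=3$;
\item $\rV(p,q,r)$ implies $o(pq)=3$ and $o(pr)=2$.
\end{itemize}
Here $o(ab)=3$ and $o(ac)=2$.
This leaves only $\rS(b)$, $\rS(c)$, $\rU(a)$ and $\rU(c)$ to be excluded.
We use $\rV(a,b,c)$ in the form $cac=babab$.

Under $\rS(c)$, the element $b$ commutes with $babab$, so $(ab)^4=1$, contrary to $o(ab)=3$.
Under $\rS(b)$, the element $c$ commutes with $bab$, so $c(ab)^2c=babab\cdot bab=ba$.
Conjugating again by $c$ gives $(ab)^3=1$.
Under $\rU(c)$, we get $c\cdot ab\cdot c=bab\cdot babab=ab$, a relator of length $6$.

Finally, assume $\rU(a)$, so that $o(bc)=3$.
Modulo $I$, the element $a$ commutes with $bcb$.
So modulo $I$, the element $c$ commutes with $bab$ and with $a$, and hence with $b$.
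This contradicts $o(bc)=3$.
\end{proof}

\begin{proposition}\label{prop:abc}
Every finite cubic Cayley graph on three involutions with girth $8$ or $9$ is listed.
\end{proposition}

\begin{proof}
If $g=9$, then by Lemma~\ref{lem:abc} either $E_{14}$ covers $\G$,
or the signature is $(2,2,2)$ and Lemma~\ref{lem:generic} applies.
Let $g=8$. In each of the following steps we assume that the earlier steps do not apply.

Suppose that $\rT(c)$ holds, and colour the $c$-edges red.
The relator $acacbcbc$ contains all four corners, so Lemma~\ref{lem:squares} applies.

Suppose that $\rV(a,b,c)$ holds.
Then $\rV(b,a,c)$ fails, since together they imply $\rT(c)$.
If $\rO(b,c)$, $\rS(a)$ or $\rV(c,b,a)$ holds, then $E_5$, $E_6$ or $E_7$ covers $\G$.
Otherwise Lemma~\ref{lem:V} gives $\tilde\G=X_6$ or $X_8$.

If two relations of type $\rU$ hold, then $E_8$ covers $\G$.

Suppose that $\rU(c)$ holds, or that no $\rU$ holds but $\rS(a)$ and $\rS(b)$ do.
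Colour the $c$-edges red. Then the matching has ladders.
Every $8$-cycle has shape $(3,3)$, or is an alternating cycle
given by $\rO(a,c)$, $\rO(b,c)$ or $\rS(c)$.
The corners $aca$ and $bcb$ are of one kind (parallel or crossed),
and the corners $acb$ and $bca$ are of the other.

A cycle given by $\rO(a,c)$ is therefore traced by $(\xi\alpha)^4$ or $(\xi\alpha\xi^{-1}\alpha)^2$,
and this word fixes the initial arc $d$.
It then also fixes $d\xi^3$, which lies on a $b$-edge.
So $\rO(a,c)$ implies $\rO(b,c)$, and conversely.
Hence the alternating cycles contain no corners,
exactly the corners of one kind, or all corners.
Lemma~\ref{lem:ladders} or Lemma~\ref{lem:squares} applies.

We are left with relations of type $\rO$ and possibly one of type $\rS$, say $\rS(c)$.
Without $\rS(c)$, the signature is $(0,1,1)$, $(1,1,2)$ or $(2,2,2)$.
Assume $\rS(c)$.
If neither $\rO(a,c)$ nor $\rO(b,c)$ holds, the signature is $(1,1,2)$ or $(2,2,2)$.
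If exactly one holds, then $\tilde\G=X_4$ or $X_5$.
If both hold, Lemma~\ref{lem:squares} applies.
\end{proof}

\subsection{One involution}

Now let $\{a,x,x^{-1}\}$ be a triple for $\G$.

\begin{lemma}\label{lem:ax}
Up to replacing $x$ by $x^{-1}$, every relator of length $g$ expresses one of the following.
For $g=8$:
\begin{gather*}
x^8=1,\quad axa=x^{\pm5},\quad ax^3a=x^{\pm3},\quad (ax)^3=x^4,\quad (ax^2)^3=x^3,\\
(ax)^4=1,\quad (axax^{-1})^2=1,\quad (ax)^2(ax^{-1})^2=1.
\end{gather*}
For $g=9$:
\[
x^9=1,\quad (ax^2)^3=1,\quad (ax)^3=x^5,\quad axax^2ax^3=1.
\]
\end{lemma}

\begin{proof}
The order of $x$ is at least $g$.
If $x^k$ is central and $k\ne0$, then $2|k|+2\ge g$.
Consider a relator $ax^{k_1}\cdots ax^{k_m}$ with $m+\sum|k_i|=g$.
If $m=1$, then $x$ is central, which is impossible.

Let $m=2$, so that $ax^ia=x^j$ with $|i|+|j|=g-2$.
The relation $ax^2a=x^{\pm4}$ gives $x^2=x^8$, so it is impossible.
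If $g=9$, then $i$ and $j$ are coprime and $x^{i^2}=x^{j^2}$.
So $x^i$ generates $\la x\ra$, and $axa$ commutes with $x$.
This is a relator of length $8$.

Let $m=3$. Suppose first that the exponents are $k,\pm k,l$ in some order.
With the minus sign, $x^l$ is conjugate to $a$, so $x^{2l}=1$, although $2|l|<g$.
With the plus sign, $(ax^k)^3=x^{k-l}$ is central.
This leaves $(k,l)=(1,-3)$ and $(2,-1)$ for $g=8$,
and $(k,l)=(1,-4)$ and $(2,2)$ for $g=9$, all of which are in the list.

Otherwise $g=9$, and we may take the exponents to be $(\pm1,\pm2,3)$.
If the second is $-2$, then $x^{-2}ax^2$ is an involution,
and hence so is $xax^{\pm1}a$. This gives a relator of length $8$.
The relator $ax^{-1}ax^2ax^3$ can be written as each of
\[
axa=x^2ax^3,\qquad ax^2a=xax^{-3},\qquad ax^3a=x^{-2}ax.
\]
Multiplying the first two and comparing with the third gives $ax^4a=x^{-4}ax^4$.
So $x^8=1$, which is impossible. Only $(1,2,3)$ remains.

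Let $m=4$. If $g=8$, the only case not in the list is $(ax)^4=x^2$, which makes $x^2$ central.
If $g=9$, we may take the exponents to be $(e_1,e_2,e_3,2)$ with $e_i=\pm1$.
If $e_1=-e_2$ or $e_2=-e_3$, a subword of length $5$ is an involution.
Then so is the remaining subword of length $4$, which gives a relator of length at most $8$.
Otherwise $(ax^{e_1})^4=x^{e_1-2}$ is central, which is again impossible.
\end{proof}

\begin{proposition}\label{prop:ax}
Every finite Cayley graph $\Cay(H,\{a,x,x^{-1}\})$ of girth $8$ or $9$ is listed.
\end{proposition}

\begin{proof}
For $g=9$ this follows at once from Lemma~\ref{lem:ax}.
Let $g=8$ and colour the $a$-edges red.
We may assume that neither $E_{10}$ nor $E_{11}$ covers $\G$.

The relation $axa=x^{\pm5}$ implies $(ax)^2(ax^{-1})^2=1$.
If the latter holds, or if both $(ax)^4$ and $(axax^{-1})^2$ are relators,
then Lemma~\ref{lem:squares} applies. Assume that neither is the case.

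If $ax^3a=x^{\pm3}$, then the matching has ladders.
The corners $xax$ are of one kind, and the corners $xax^{-1}$ and $x^{-1}ax$ are of the other.
So Lemma~\ref{lem:ladders} applies.
Otherwise the signature is $(0,1,1)$, $(1,1,2)$ or $(2,2,2)$.
\end{proof}

\subsection{Non-trivial vertex-stabilisers}

In this subsection $\G$ is finite and vertex-transitive but not arc-transitive,
$G=\Aut(\G)$, and $G_v\ne1$.
Then $G_v$ fixes one neighbour $v'$ of $v$ and swaps the other two.
The edges $vv'$ form an invariant perfect matching, which we colour red,
and $G$ is transitive on blue arcs.

We note one consequence of Lemma~\ref{lem:path}.
A cycle of shape $(1,1,1,2)$ has no colour-preserving reflection that reverses a red edge.
So if every corner is reversed by an automorphism, this shape does not occur:
we could extend a corner between two segments of length $1$ to a reversed path of length $5$.

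\begin{lemma}\label{lem:big}
If $|G_v|>2$, then $\G$ is listed.
\end{lemma}

\begin{proof}
Some non-identity automorphism fixes a blue arc, and hence a blue cycle, pointwise.
By connectedness and vertex-transitivity, for each vertex $u$ there is then an automorphism $\varphi_u$
that fixes the blue cycle through $u$ pointwise and reflects the one through $u'$.
Thus $G$ is transitive on corners, and each corner is reversed by an automorphism.

Let $C$ be a girth cycle with a red edge.
Suppose that $C$ has a blue segment of length at least $3$, with an end $u$.
Then $\varphi_u$ fixes a path of length $5$ on $C$, and so fixes $C$ pointwise.
But it moves both blue edges at $u'$. So all segments have length at most $2$.

Suppose that $C$ has shape $(k,2,2)$, so that $g=7+k$.
Let $uu'$ be a red edge between two segments of length $2$.
Let $y_1,y_2$ be the red neighbours of the two vertices at blue distance $2$ from $u$,
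and define $z_1,z_2$ in the same way from $u'$.
Applying $\varphi_u$ and $\varphi_{u'}$ to $C$,
we see that each $y_i$ is joined to each $z_j$ by a blue path of length $k$.
This gives a blue cycle of length at most $4k<g$, a contradiction.

Hence every girth cycle is blue or alternating.
Either the signature is $(0,1,1)$, or Lemma~\ref{lem:squares} applies.
\end{proof}

From now on let $G_v=\la s\ra$ have order $2$, so that $G$ is regular on blue arcs.
Let $x\in G$ rotate the blue cycle through $v$ by one step,
and let $a\in G$ swap $v$ and $v'$. Then
\[
sxs=x^{-1},\qquad as=sa,\qquad a^2\in\{1,s\},
\]
and $x$ has order at least $g$.
Following the blue arcs around a girth cycle of shape $(l_1,\dots,l_m)$ gives a relation
\begin{equation}\label{eq:rel}
x^{l_1}t_1\,x^{l_2}t_2\cdots x^{l_m}t_m=1,\qquad t_i\in\{a,as\}.
\end{equation}
Conversely, such a relation gives a non-backtracking closed walk.

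We have $m\ne1$. Otherwise $v'$ lies on the blue cycle through $v$, and is fixed by $s$.
Then all red edges join antipodal vertices, which creates $4$-cycles.

If $m=2$, then $t_2=t_1^{-1}$.
Otherwise $x^{l_1}$ and $x^{l_2}$ are conjugate to the involutions $x^{-l_2}s$ and $x^{-l_1}s$,
and $x$ has order at most $6$.

\begin{lemma}\label{lem:klein}
If $a^2=1$, then $\G$ is listed.
\end{lemma}

\begin{proof}
Both $\{a,x,x^{-1}\}$ and $\{as,x,x^{-1}\}$ are triples.
Suppose that an even number of the $t_i$ in~\eqref{eq:rel} equal $as$.
Moving each $s$ to the right then turns~\eqref{eq:rel} into a relator in $a$ and $x$,
and the cycle lifts to closed walks in the Cayley graph of $\la a,x\ra$.
If this happens for all girth cycles, that Cayley graph is a tight cover,
and Proposition~\ref{prop:ax} finishes the proof.
Blue cycles always lift, and so do those with $m=2$.

Let $m=4$. Each corner at $vv'$ is reversed by $a$ or $as$, so $g=8$.
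There are two orbits of corners, corresponding to the two values of $t_i$.
If both values occur in~\eqref{eq:rel}, then Lemma~\ref{lem:squares} applies.
Otherwise the cycle lifts.

Let $m=3$. After replacing $a$ by $as$ if necessary,
an even number of the $t_i$ equal $as$.
By Lemma~\ref{lem:ax}, either one of $E_{10},\dots,E_{13}$ covers $\G$,
or $g=9$ and~\eqref{eq:rel} is $(x^2a)^3=1$.
It remains to show that $(ax^2)^3=1$ and $(asx^2)^3=1$ cannot both hold,
since then one choice of $a$ serves for all girth cycles.

Put $y=x^2$. The two relations read $aya=y^{-1}ay^{-1}$ and $ay^{-1}ayay^{-1}=s$.
Together they give $ay^{-2}a=sy^2$, which is an involution.
So $x^8=1$, contrary to $g=9$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $a^2=s$, then $\G$ is listed.
\end{lemma}

\begin{proof}
Now $t_i\in\{a,a^{-1}\}$.
The group $G$ is transitive on corners, and no corner is reversed by an automorphism.
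By Lemma~\ref{lem:squares}, we may assume that there is no alternating cycle.
Note that $G=\la x,a\ra$ is not cyclic, since $s$ inverts $x$.

Let $C$ be a girth cycle with relation~\eqref{eq:rel}.
Consider the automorphism that reverses its $i$-th blue segment.
It reverses a path of length at least $5$ on $C$
if $l_i\ge3$, and also if $t_i=t_{i-1}^{-1}$.
In either case it acts on $C$ as a reflection, by Lemma~\ref{lem:path}.

Let $m=3$. Such a reflection would reverse the corner at the opposite red edge.
So all $l_i\le2$, and all $t_i$ are equal, say to $t$.
For the shape $(1,2,2)$ we get $x=(x^2t)^3$, so $G$ is cyclic.
For the shape $(2,2,2)$, put $e=x^2s$. Then $e^2=t^4=(et^{-1})^3=1$,
so $\la e,t\ra$ is a quotient of the symmetric group of degree $4$.
It contains $x^2=es$, so $x$ has order at most $8$, although $g=9$.

Let $m=4$, so that $g=9$ and the relation is $xt_1xt_2xt_3x^2t_4=1$.
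No reflection of $C$ preserves its first or third segment.
So $t_4=t_1$ and $t_2=t_3$. Write $t=t_1$.
If $t_2=t$, then $x=(xt)^{-4}$ and $G$ is cyclic.
So $t_2=t^{-1}$. Put $f=xt$ and $e=xs$.
Then $e^2=1$, $x=fef$ and $xt^{-1}=ef^{-1}e$,
and the relation becomes $ef^{-2}efef^3=1$. It can be written as each of
\[
ef^2e=fef^3,\qquad ef^3e=f^{-1}ef^2.
\]
Multiplying these in both orders gives
\[
ef^5e=f(ef^2e)f^2=f^2ef^5,\qquad ef^5e=f^{-1}(ef^3e)f^3=f^{-2}ef^5.
\]
Hence $(xt)^4=1$, which gives an alternating cycle, a contradiction.

Let $m=2$, with shape $(i,j)$.
Conjugation by $t=t_1$ sends $x^j$ to $x^{-i}$.
Since $t^2=s$, it also sends $x^i$ to $x^j$.
Computing the image of $x^{ij}$ in two ways gives $x^{i^2+j^2}=1$.
If $i=j=3$, then $x^6=1$, which is impossible.
If $i$ and $j$ are coprime, then $x^j$ generates $\la x\ra$.
Then $txt^{-1}$ commutes with $x$, which gives an alternating cycle.

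So $g=8$, and we may take $(i,j)=(4,2)$.
Then $x^{-8}=x^2$, so $x$ has order $10$, and $tx^{2k}v=(x^{-4k}v)'$ for all $k$.
Thus $\G$ has property~($*$), and all its $8$-cycles have shape $(2,4)$.
Map one blue cycle of $\Omega$ isomorphically onto a blue cycle of $\G$.
By~($*$), this map extends, one blue cycle at a time, to a covering $\Omega\to\G$.
In both graphs, each blue path of length $2$ is the short segment of exactly one $8$-cycle.
So the covering is tight and $\tilde\G=\Omega$.

Finally, if all girth cycles are blue, then the signature is $(0,1,1)$.
\end{proof}

\subsection{Arc-transitive graphs}

The following reduction belongs to the circle of results in~\cite{cn07}.
We prove it in the form that we need.

\begin{proposition}\label{prop:at}
A finite arc-transitive cubic graph of girth $8$ or $9$
has signature $(2,2,2)$ or at most $570$ vertices.
\end{proposition}

\begin{proof}
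By Theorem~\ref{thm:cn}, we may assume that $\G$ has type $1$ or $2'$.
Then $\Aut(\G)$ lifts to the group of orientation-preserving symmetries,
or of all symmetries, of the cubic tree drawn in the plane~\cite{dm80}.
Let $h,a\in\Aut(\G)$ be induced by a rotation about a vertex
and by the half-turn about an edge at that vertex.
In type $2'$, let $p$ be induced by the reflection fixing that edge pointwise.
The three conjugates of $a$ under $\la h\ra$ form a triple $\{a,b,c\}$,
which $h$ permutes cyclically.

Lift a girth cycle $C$ to the tree and record its left and right turns by signs.
Suppose that these signs repeat after $g$ steps, as they always do in type $1$.
Then the corresponding product of $L=ha$ and $R=h^{-1}a$ is trivial.
If the sum of the signs is divisible by $3$,
this product is a relator in $a,b,c$ with the same sign sequence.
We claim that, up to negation, the sequence of turns is constant,
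or is $(\p\p\p\m)^2$ or $(\p\p\m)^3$, or has length $8$ and sum $0$.
In type $2'$ with $g=9$, we may have to replace $a$ by $ap$ first.

In type $1$, directed paths of length $5$ with the same four turns are equivalent under $\Aut(\G)$.
By Lemma~\ref{lem:path}, a symmetric block gives a reflection of $C$,
so that the sum is $0$ and $g=8$.
If there is no symmetric block, the sequence is constant or as in~\eqref{eq:runs}.
A repeated block of four signs gives a rotation of $C$.
The block $\p\p\p\p$ therefore excludes $r=1$,
and the block $\p\p\m\p$ shows that all $k_i$ are equal. This proves the claim in type $1$.

In type $2'$, label an edge of $C$ by $0$ if the turns at its ends agree, and by $1$ otherwise.
Replacing $a$ by $ap$ interchanges the labels.
A directed path of length $5$ is determined up to automorphisms by its three inner labels.
By Lemma~\ref{lem:path}, the $2g$ directed blocks of three labels
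form at most eight orbits under the symmetries of the labelled cycle.
If $g=9$, there are thus at least three symmetries.
So the labels have period $1$ or $3$, and up to interchanging them they are $0^9$ or $(011)^3$.

If $g=8$ and there is no non-trivial rotation,
then there is just one reflection and all eight blocks occur.
Each of the four palindromic blocks would be centred on its axis, which is impossible.
So the labels have period dividing $4$.
The labels $0^8$ and $(0011)^2$ give the turns $\p^8$ and $(\p\p\p\m)^2$,
and the other possibilities give sum $0$. This proves the claim.

If $(\p\p\m)^3$ occurs, then $E_{14}$ covers $\G$.
If $(\p\p\p\m)^2$ occurs, we may assume that $u=L^3R$ satisfies $u^2=1$.
From $a=LR^{-1}L$ and $h=RL^{-1}$ we get $(uL^5)^2=(uL^{-4})^3=1$.
So $uL^{-4}$ inverts $L^5$ and has odd order, whence $L^{10}=1$.
Modulo $\la L^5\ra$ we have a quotient of the triangle group $(2,3,5)$.
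Thus $|\la h,a\ra|\le120$.

Suppose that a sequence of sum $0$ other than $(\p\m)^4$ occurs.
By Lemma~\ref{lem:abc}, a relation of type $\rS$, $\rT$, $\rU$ or $\rV$ holds,
together with its images under cyclic permutations of $a,b,c$.
Type $\rV$ contradicts Lemma~\ref{lem:V}, and in type $\rU$ the graph $E_8$ covers $\G$.
In type $\rT$ we have $(ba)^2=(ac)^2=(cb)^2$, and Lemma~\ref{lem:central} gives $|\la a,b,c\ra|\le48$.
In type $\rS$, colour the $c$-edges of the Cayley graph of $\la a,b,c\ra$ red.
The relations $\rS(a)$ and $\rS(b)$ give ladders, and the parallel corners are $acb$ and $bca$.
So $\rS(c)$ and Lemma~\ref{lem:ladders}(i) show that $E_9$ covers $\G$.

In the remaining case, each girth cycle has constant or alternating turns.
Each of these two classes, if present, contributes two girth cycles to every edge.
If only one is present, the signature is $(2,2,2)$.
If both are present, then $(ha)^8=[h,a]^4=1$ when $g=8$, and $(ha)^9=(hap)^9=1$ when $g=9$.
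By Theorem~\ref{thm:cox}, the graph then has at most $112$ or $570$ vertices.
\end{proof}

\subsection{The fifteen infinite graphs}

\begin{proposition}\label{prop:converse}
The graphs $X_i$ are pairwise non-isomorphic and are their own girth covers.
Each has the girth and signature shown in Table~\ref{tab:inf},
and has infinitely many finite tight quotients.
\end{proposition}

\begin{proof}
The graphs $X_{10}$, $X_{11}$ and $X_{12}$ were treated in Section~\ref{ssec:special}.
For the others, we show that the only relators of length at most $g$
are the defining ones, up to rotation and inversion.
The girth, the signature and the equality $\tilde X_i=X_i$ then follow from Section~\ref{ssec:words}.

The graph $X_3$ is the tiling $\{8,3\}$, whose only cycles of length at most $8$ are its faces.
It is covered by $X_1$ and $X_2$, in whose groups $ax$ and $x$, respectively, have infinite order.

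The group of $X_{15}$ is the triangle group $(2,3,9)$, generated by $a$ and $x^2$.
Contracting the $x$-cycles gives the tiling $\{3,9\}$.
A cycle of length at most $9$ with an $a$-edge projects to a cycle of length $3$ or $4$ in this tiling.
Over a triangle, the exponents of $x$ are $\pm2$ modulo $9$, which leaves only $(ax^2)^3$.
A $4$-cycle bounds two adjacent triangles.
Over it the exponents are $\pm2,\pm4,\pm2,\pm4$ modulo $9$, so the length is at least $16$.
The graphs $X_{13}$ and $X_{14}$ cover $X_{15}$,
and in their groups $ax^2$ and $x$, respectively, have infinite order.

Adding $(ac)^4$ to the presentation of $X_5$ gives the wreath product
of the dihedral group of order $8$ with $\Z_2$.
Its Cayley graph is $E_1$, whose relators of length at most $8$ are $\rS(c)$ and the three of type $\rO$.
Both $X_4$ and $X_5$ cover it.
In their groups, $a$, $b$, $cac$ and $cbc$ are Coxeter generators of a subgroup of index $2$.
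So $ac$ has infinite order in both, and $ab$ has infinite order in the group of $X_4$.

The groups of $X_6$ and $X_8$ map to $\operatorname{GL}(2,\Z)$ by
\[
a\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&1\\0&-1\end{pmatrix},\qquad
c\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
All three determinants are $-1$,
and the twelve reduced words of length $3$ have distinct images.
So both graphs have girth $8$.
Put $z=(ab)^3$. Each relation in Lemma~\ref{lem:V} other than $\rO(a,c)$
puts a non-zero power of $bc$ in $\la z\ra$.
This is impossible, since the images of $z$ and $bc$ have orders $2$ and $\infty$.
The group of $X_6$ is the amalgam of the infinite dihedral groups
$\la a,b\ra$ and $\la a,c\ra$ over $\la a,z\ra$, so $\rO(a,c)$ fails in it.

The group of $X_9$ is $\Z_2^3\rtimes\Z$,
where $x$ cyclically permutes three commuting conjugates of $a$.
In a relator, the exponents of $x$ sum to $0$ and each conjugate occurs an even number of times.
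In length at most $8$, this leaves only $ax^3ax^{-3}$ and $(axax^{-1})^2$.
The graph $X_7$ covers $X_9$,
and $(axax^{-1})^2$ is non-trivial in the quotient $\Z_2*\Z_3$ of its group.

The groups of $X_1$, $X_2$ and $X_{13}$ are free products of finite groups.
Those of $X_3$, $X_{14}$ and $X_{15}$ act properly and cocompactly on the hyperbolic plane.
Those of $X_4$ and $X_5$ are virtually Coxeter groups,
and those of $X_6,\dots,X_9$ are cyclic-by-(virtually free).
All are therefore infinite and residually finite.
So they have normal subgroups of arbitrarily large finite index
containing no non-identity element of length at most $g$,
and these give tight quotients.

Only $X_5$, $X_6$ and $X_7$ share both girth and signature.
In each, colour red the edges that lie on exactly two $8$-cycles.
Then $X_5$ has blue $8$-cycles, all $8$-cycles of $X_6$ have shape $(1,5)$,
and all those of $X_7$ have shape $(3,3)$.
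\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic} and Proposition~\ref{prop:converse},
a graph with signature $(0,1,1)$ or $(2,2,2)$, or with girth $8$ and signature $(1,1,2)$, is listed,
as was used above.
If $\G$ is arc-transitive, apply Proposition~\ref{prop:at}.
If $\Aut(\G)$ is regular, then $\G$ is listed by Propositions~\ref{prop:abc} and~\ref{prop:ax}.
Otherwise it is listed by Lemmas~\ref{lem:big}, \ref{lem:klein} and~\ref{lem:cyclic}.

A tight quotient of $X_i$ has girth cover $X_i$, so the graph in part (a) is unique.
The converse is Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sig}]
A graph that is not covered by part (a) of Theorem~\ref{thm:main} has at most $570$ vertices.
So the remaining signatures, and the number of graphs with each of them,
can be read from~\cite[Tables~2 and~3]{pv22}.

For (ii), it remains to see that a graph of girth $9$ with signature $(2,3,3)$ satisfies part (a).
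It is not arc-transitive, and each of its vertices lies on four girth cycles.
The defining relator of each of $E_{12}$, $E_{13}$ and $E_{14}$ and its inverse
have eighteen distinct cyclic shifts, which give nine girth cycles through every vertex.
So part (b) fails as well.
\end{proof}

\section{Larger girths}\label{sec:larger}

The census offers an independent check of two of the families above.
The tight quotients of $\Omega$ of order $20k$, for $3\le k\le64$,
account for all $62$ graphs with signature $(4,6,6)$ in~\cite[Table~2]{pv22}.
The graphs $\Theta/\la(3,3),(n,-n)\ra$ for $4\le n\le106$,
together with $\Theta/\la(3,3),(n+3,-n)\ra$ for $2\le n\le105$,
account for all $207$ graphs with signature $(5,5,6)$.

Two ingredients of the proof fail at girth $10$.
A path of length $5$ may lie on two $10$-cycles, so Lemma~\ref{lem:path} no longer holds.
Theorem~\ref{thm:cn} also has no analogue,
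since there are infinitely many cubic $3$-arc-regular graphs of girth $10$~\cite{cn07}.
Girth covers can still be defined, however, and it would be interesting to know
whether the finite cubic vertex-transitive graphs of each fixed girth
have only finitely many of them.

\end{document}
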